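\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{corol}[theo]{Corollary}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\lk{{\rm lk}}
\def\red{{\rm red}}
\def\bcp{\overline{{\bf CP}}^2}

\begin{document}

\title{Adjacency of 3-manifolds and twisted Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 3-manifold $Y$ is called $n$-adjacent to $Z$ if $Y$ contains a link of $n$ components, with surgery slopes, such that surgery along every non-empty sublink yields $Z$. We show that a closed 3-manifold which is $n$-adjacent to $S^3$ for every $n$ is $S^3$, with no restriction on the slopes, and we bound $n$ in terms of the Floer homology of $Y$. The same rigidity holds when $S^3$ is replaced by any L-space. The main step is to show that the first Betti number of a closed irreducible 3-manifold is bounded in terms of the rank of its generically twisted monopole Floer homology.
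\end{abstract}

\maketitle

\section{Introduction}

Finite type invariants of homology spheres are defined through alternating sums over the surgeries along the sublinks of a link \cite{Oh}. The simplest way for such a sum to collapse is for all its terms but one to be the same manifold. This leads to {\em adjacency} of 3-manifolds, which Lidman and Moore \cite{LM} introduced as a counterpart of adjacency of knots. Howards and Luecke \cite{HL} proved that a non-trivial knot cannot be $n$-adjacent to the unknot for all $n$, and Kalfagianni and Lin \cite{KL2} proved that a knot which is $n$-adjacent to $K'$ for all $n$ is isotopic to $K'$. Here we take up the corresponding problem for manifolds: if $Y$ is $n$-adjacent to $Z$ for every $n$, must $Y$ be homeomorphic to $Z$? Lidman and Moore described the links that realize an adjacency to $S^3$. As far as we know, the problem has remained open even for $Z=S^3$ and integral surgeries. We solve it for $S^3$, and for every L-space, with arbitrary slopes.

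The arguments for knots count disjoint arcs on a Seifert surface of bounded genus. A homology sphere offers no such surface, and it may contain infinitely many knots with an integral surgery to $S^3$ (compare \cite{Os}). What does carry over is the principle behind the work of Kalfagianni and Lin on satellites \cite{KL1}. By a theorem of Gabai, at most one filling of a surgery circle destroys a taut surface. In an adjacency this filling is known in advance, so all the others preserve the surface, and the tori that interfere can be treated inside a companion solid torus. We use this principle, and its analogue in Floer homology, to turn an $n$-adjacency into an irreducible manifold with large first Betti number and small Floer homology. We then show that there is no such manifold.

All manifolds are compact and oriented, and are connected unless we say otherwise. The symbol $\cong$ denotes an orientation preserving homeomorphism.

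\begin{defi}
Let $Y$ and $Z$ be closed 3-manifolds. We say that $Y$ is $n$-adjacent to $Z$ if there is a link of $n$ components in $Y$, with a slope on each, such that surgery along any non-empty sublink gives a manifold $\cong Z$.
\end{defi}

\begin{remark}\label{rem:dual}{\rm
Perform all $n$ surgeries and let $L\subset Z$ be the union of the cores. With the dual slopes, surgery along $L$ gives $Y$, and surgery along any proper sublink of $L$ gives $Z$. We will work with this description. If $Y\not\cong Z$, none of the slopes is a meridian.}
\end{remark}

To state the results, say that a rational homology sphere $Z$ has {\em Property} (K) if no non-trivial surgery along a non-trivial null-homologous knot in $Z$ gives a manifold $\cong Z$. The oriented knot complement conjecture \cite[Problem 1.81(D)]{Ki} predicts that this always holds. It holds for $S^3$ by Gordon and Luecke \cite{GL}, and for all L-spaces by Gainullin \cite[Theorem 8.2]{Gai}. For a closed 3-manifold $N$, let $\kappa(N)$ be the dimension of the kernel of $U$ on the monopole Floer homology of $N$ with generic local coefficients; see Section 2. For a rational homology sphere these are just ordinary coefficients.

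\begin{theo}\label{theo:main}
Let $Z$ be a rational homology sphere with Property {\rm (K)}, for instance any L-space. If $Y\not\cong Z$, then $Y$ is $n$-adjacent to $Z$ for only finitely many $n$.
\end{theo}

For the 3-sphere the proof gives an explicit bound.

\begin{corol}\label{corol:sphere}
Suppose that $Y\not\cong S^3$ is $n$-adjacent to $S^3$, with $n\geq 4$. Then $Y$ is a homology sphere and $n\leq 8\,\kappa(Y)^3$.
\end{corol}

Both rest on the following inequality.

\begin{theo}\label{theo:betti}
If $N$ is a closed irreducible 3-manifold, then $b_1(N)\leq 4\,\kappa(N)^3$.
\end{theo}

When the Thurston norm of $N$ is non-degenerate, this follows at once from the fact that Floer homology detects the norm. The difficulty is that the norm may vanish identically. The closest earlier result we know is Juh\'asz's bound \cite{Ju} on the first Betti number of a reduced, horizontally prime sutured manifold with $H_2=0$ in terms of its sutured Floer homology; the hypothesis $H_2=0$ excludes the non-separating tori that concern us. We do not settle the adjacency problem for an arbitrary target $Z$. For rational homology spheres, Theorem \ref{theo:main} reduces it to the knot complement conjecture.

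In Section 2 we collect the results on Dehn filling and Floer homology that we need. In Section 3 we prove Theorem \ref{theo:betti}. Section 4 contains the proofs of Theorem \ref{theo:main} and Corollary \ref{corol:sphere}, and Section 5 gives applications to links and knots in $S^3$.

\section{Preliminaries}

We write $X(\gamma)$ for the filling of a torus $P\subset\partial X$ along a slope $\gamma$. An {\em I-cobordism} from $P$ to a surface $T$ is a 3-manifold $C$ with $\partial C=P\sqcup T$ such that $H_1(P)$ and $H_1(T)$ inject into $H_1(C)$. In that case $T$ is a torus, and $H_1(P;\Q)$ and $H_1(T;\Q)$ have the same image in $H_1(C;\Q)$. Part a) below is due to Gabai \cite[Theorem 1.8]{Ga2}, and part b) to Scharlemann \cite[Theorem 6.1]{Sc}.

\begin{theo}\label{theo:gs}
Let $X$ be an irreducible 3-manifold bounded by incompressible tori, and let $P$ be one of them.

a)\ Let $S\subset X$ be an incompressible, norm minimizing surface, non-zero in $H_2(X,\partial X)$ and disjoint from $P$. Suppose that every I-cobordism from $P$ that lies in $X\setminus S$ is a collar. Then, for all but at most one slope $\gamma$, the manifold $X(\gamma)$ has a taut foliation in which $S$ is a union of leaves. In particular $X(\gamma)$ is irreducible and $\partial$-irreducible.

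b)\ Suppose that $\partial X=P\sqcup T$, that $T$ compresses in $X(\alpha)$, and that $X(\beta)$ is reducible for some $\beta\neq\alpha$. Then the core of $X(\alpha)$ is a cable knot and $\beta$ is its cabling slope.
\end{theo}

We will need to dispense with the hypothesis on I-cobordisms. As in \cite{KL1}, this is done by passing to a companion solid torus.

\begin{lem}\label{lem:fill}
Let $X$ and $P$ be as above, and let $y\in H_2(X,\partial X)$ be a non-zero class represented by a surface disjoint from $P$. Suppose that in $X(\alpha)$ this class is represented by discs and spheres. Then for every $\beta\neq\alpha$, the manifold $X(\beta)$ is the connected sum of an irreducible, $\partial$-irreducible manifold with some lens spaces, possibly none.
\end{lem}

\begin{proof}
Represent $y$ by an incompressible, norm minimizing surface $S$ disjoint from $P$. By Haken finiteness there is a maximal I-cobordism $C\subset X\setminus S$ from $P$ to a torus $T$; it may be a collar. Let $X'$ be the closure of $X\setminus C$. Some loop $c$ has non-zero intersection number with $S$, and after rerouting it along $T$ we may assume that $c\subset X'$. So $X'$ is not a solid torus, and $T$ is incompressible on both sides. The surface $S$ is norm minimizing in $X'$, and by maximality Theorem \ref{theo:gs} a) applies to $X'$ and $T$.

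Rational homology in $C$ gives a bijection $\gamma\mapsto\gamma'$ from slopes on $P$ to slopes on $T$. Write $C(\gamma)=V_\gamma\#Q_\gamma$, with $V_\gamma$ irreducible and $Q_\gamma$ closed, and set $X_\gamma=X'\cup V_\gamma$. Thus $X(\gamma)=X_\gamma\#Q_\gamma$. If $V_\gamma$ is not a solid torus, then $T$ is incompressible in it, and $X_\gamma$ is irreducible and $\partial$-irreducible. If $V_\gamma$ is a solid torus, then $X_\gamma=X'(\gamma')$.

By hypothesis, $X(\alpha)$ contains a disc or sphere that has non-zero intersection number with $c$. Cutting along the decomposing sphere, we find such a disc or sphere in $X_\alpha$. Therefore $V_\alpha$ is a solid torus, and $\alpha'$ is the exceptional slope of Theorem \ref{theo:gs} a). It follows that $X_\beta$ is irreducible and $\partial$-irreducible for every $\beta\neq\alpha$.

It remains to identify $Q_\beta$. Since $T$ compresses in $C(\alpha)$, Theorem \ref{theo:gs} b) shows that either $C(\beta)$ is irreducible, or the core of $C(\alpha)$ is a cable of a knot $J$ with cabling slope $\beta$. In the second case $C(\beta)$ is the connected sum of a lens space and a non-trivial surgery along $J$, and we repeat the argument with $J$. The process stops by Haken finiteness.
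\end{proof}

Next we turn to Floer homology. Let $\Lambda$ be the field of fractions of the group ring $(\Z/2)[\R]$, with group elements written $t^x$. For a closed 3-manifold $N$ and a real 1-cycle $\eta\subset N$, let $H(N,\eta)$ be the ``to'' version of monopole Floer homology with coefficients in the local system $\Gamma_\eta$ over $\Lambda$ \cite{KM1, KMOS}. It is a direct sum over spin$^c$ structures, and it carries a locally nilpotent endomorphism $U$. Put $\kappa(N,\eta)=\dim\ker U$. A cobordism with a real relative 2-cycle $\nu$ induces a map that commutes with $U$. Adding to $\nu$ a closed surface in the incoming boundary composes this map with an automorphism, which is a scalar on each spin$^c$ summand.

\begin{theo}\label{theo:floer}
The following hold.

a)\ {\rm (\cite[\S2]{KMOS}, \cite{KM1})} If $[\eta]\neq0$, then $H(N,\eta)$ is finite dimensional. If $N$ is a rational homology sphere, then $H(N,\eta)$ is the sum of a $U$-divisible module and a module of finite dimension $\red(N)$, both independent of $\eta$. In both cases $\kappa(N,\eta)$ is finite. It is unchanged by reversing the orientation of $N$, and so is $\red(N)$.

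b)\ {\rm (\cite[\S5]{KMOS})} Let $\partial X$ be a torus with basis $\mu,\lambda$, oriented in the usual way, and let $\eta\subset{\rm int}(X)$. Put $Y_q=X(\mu+q\lambda)$ and $Y_\lambda=X(\lambda)$. The 2-handle cobordisms, with $\nu=[0,1]\times\eta$, give an exact triangle
$$H(Y_q,\eta)\longrightarrow H(Y_\lambda,\eta)\stackrel{B_{q+1}}{\longrightarrow}H(Y_{q+1},\eta)\longrightarrow H(Y_q,\eta).$$
The composite cobordism from $Y_\lambda$ through $Y_{q+1}$ to $Y_q$ is the blow-up of the 2-handle cobordism from $Y_\lambda$ to $Y_q$.

c)\ {\rm (\cite[\S39]{KM1})} Let $E$ be the exceptional sphere in $W\#\bcp$, and let $c\neq0$. The map of $(W\#\bcp,\nu+cE)$ is the map of $(W,\nu)$ multiplied by the invertible operator
$$\sum_{k\geq0}\big(t^{(2k+1)c}+t^{-(2k+1)c}\big)U^{k(k+1)/2}.$$

d)\ {\rm (Excision, \cite[\S3]{KM2})} Let $N$ have one or two components. Let $T_1,T_2\subset N$ be disjoint oriented tori whose union separates no component, with one in each component if there are two. Suppose that $\eta\cdot T_1=\eta\cdot T_2\neq0$. Cut $N$ along the tori and reglue crosswise by an orientation preserving homeomorphism $T_1\to T_2$, obtaining $(\tilde N,\tilde\eta)$. Then $H(N,\eta)\cong H(\tilde N,\tilde\eta)$, where for two components the left side is the tensor product. The isomorphism is induced by a connected cobordism, so it intertwines $U$ on the right with $U$ on either factor. Moreover $\dim H(T^3,\eta)=1$ when $[\eta]\neq0$.

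e)\ {\rm (\cite[Theorem 5.5]{Ga1}, \cite[\S6]{KMOS})} Let $N$ be irreducible, and let $0\neq h\in H_2(N;\Z)$ have Thurston norm $x(h)$. There is a spin$^c$ structure $\mathfrak s$ with $\langle c_1(\mathfrak s),h\rangle=x(h)$ whose summand in $H(N,\eta)$ is non-zero for a non-empty open set of classes $[\eta]$.
\end{theo}

In e), Gabai's foliation may fail to be smooth along torus leaves. The approximation by contact structures that is used in \cite{KMOS} is then provided by \cite{Bo, KR}.

Call $\eta$ {\em generic} if intersection with $\eta$ is injective on $H_2(N;\Z)$. Each spin$^c$ summand of $H(N,\eta)$ is computed from a complex of free modules over $(\Z/2)[H_2(N;\Z)]$, finitely generated in each degree, by specializing along $\eta$. For generic $\eta$ this specialization is an embedding into a field. So the numbers
$$\kappa(N)=\kappa(N,\eta),\qquad \rho(N)=\dim H(N,\eta)\quad(\hbox{for } b_1(N)>0)$$
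do not depend on the generic cycle $\eta$, nor on the orientation of $N$. The rank of a matrix can only drop under specialization, so
\begin{equation}\label{eq:semi}
\dim H(N,\eta)\geq\rho(N)\quad\hbox{whenever }[\eta]\neq0.
\end{equation}
Every open set of classes contains a generic one. Hence the conclusion of e) holds for all generic $\eta$, and $\rho(N)\geq\kappa(N)\geq1$ for irreducible $N$ with $b_1(N)>0$.

\begin{lem}\label{lem:sum}
a)\ If $\eta\cdot S^2\neq0$, then $H(N\#(S^1\times S^2),\eta)=0$.

b)\ If $L$ is a lens space, then $\kappa(N)\leq\kappa(N\#L)$.
\end{lem}

\begin{proof}
For a), apply Theorem \ref{theo:floer} b) to an unknot in $N$. The cobordism from $Y_1$ to $Y_0$ is a blown-up product, and $\nu\cdot E=\pm\,\eta\cdot S^2$. By Theorem \ref{theo:floer} c) it induces an isomorphism, so the third group vanishes.

For b), recall that $L$ bounds a neighborhood of a chain of spheres with self-intersections at most $-2$. Any such chain can be produced by blowing up $S^4$ repeatedly. Hence some blow-up of $[0,1]\times N$ contains $N\#L$ as an intermediate level. Choose $\nu$ to pair non-trivially with every exceptional sphere. Then an automorphism of $H(N,\eta)$ factors through $H(N\#L,\eta)$, by maps that commute with $U$.
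\end{proof}

The next lemma is the Floer theoretic counterpart of Lemma \ref{lem:fill}. The idea of combining the exact triangle with the vanishing in Lemma \ref{lem:sum} a) comes from \cite{AP, Ni}.

\begin{lem}\label{lem:inj}
In the setting of Theorem \ref{theo:floer} b), suppose that $\lambda$ bounds a surface $F\subset X$ and that $[\eta]\neq0$ in $Y_\lambda$. Let $q\neq0$.

a)\ If $H(Y_0,\eta)=0$, then $\kappa(Y_\lambda,\eta)\leq\kappa(Y_q,\eta)$.

b)\ If $Y_0$ is a rational homology sphere, then $\kappa(Y_\lambda,\eta)\leq\kappa(Y_q,\eta)+\red(Y_0)$.
\end{lem}

\begin{proof}
After reversing the orientation we may assume that $q>0$. Let $e=0$ in case a) and $e=\red(Y_0)$ in case b). Since $B_q$ commutes with $U$, it is enough to show that $\dim\ker B_q\leq e$.

The kernel of $B_1$ is the image of $H(Y_0,\eta)$. The operator $U$ is nilpotent on $H(Y_\lambda,\eta)$, so the $U$-divisible part maps to zero, and $\dim\ker B_1\leq e$.

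Now consider the composite cobordism from $Y_\lambda$ through $Y_{q+1}$ to $Y_q$. Let $\hat F\subset Y_\lambda$ be $F$ capped off by a meridian disc, and let $G$ be $F$ capped off in the second 2-handle. The exceptional sphere $E$ is the union of the cocore of the first handle and the core of the second. Therefore $[G]=[\hat F]\pm[E]$. Add $G$ to the cycle $\nu$ in the second cobordism, and call the resulting map $C$. By Theorem \ref{theo:floer} c),
$$C\circ B_{q+1}=u\circ B_q\circ D,$$
where $u$ is invertible and $D$ is the automorphism determined by $\hat F$. Thus $\dim\ker B_{q+1}\leq\dim\ker B_q$, and the lemma follows by induction.
\end{proof}

\section{Irreducible manifolds with many tori}

In this section $N$ is closed and irreducible, with $b_1(N)>0$. Note that a non-separating torus in $N$ is incompressible. For a 3-manifold $M$, let $r(M)$ be the codimension in $H_2(M,\partial M;\R)$ of the subspace on which the Thurston norm vanishes. This null space is a rational subspace.

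\subsection{A technical lemma}
The following lemma lets us modify $N$ along tori while keeping control of $\rho$.

\begin{lem}\label{lem:cut}
a)\ If $N$ contains a non-separating torus, then $\rho(N)=\kappa(N)$.

b)\ Let $P\subset N$ be a connected submanifold bounded by two tori, with connected complement. Choose an orientation reversing homeomorphism between the two tori, and use it to close up $P$ to a manifold $N''$ and the complement of $P$ to a manifold $N'$. Then $N'$ and $N''$ are irreducible, they have $b_1>0$, and
$$\rho(N)\geq\rho(N')\rho(N'')\geq\rho(N').$$

c)\ Let $M$ be obtained by cutting $N$ along $k\geq1$ disjoint tori, and suppose that $M$ is connected. Then the double $DM$ is irreducible, and $\rho(DM)\leq\rho(N)^2$.
\end{lem}

\begin{proof}
Let $\eta$ be generic, so that it has non-zero intersection number with every non-separating torus.

a) Apply excision to $N\sqcup T^3$, along the given torus and a fiber of $T^3$. The result is $N$. The operator $U$ vanishes on the one dimensional group of $T^3$, so it vanishes on $H(N,\eta)$.

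b) Both tori are non-separating in $N$, hence incompressible. So $N'$ and $N''$ are irreducible, and each contains a non-separating torus. The two tori are homologous, so $\eta$ closes up to homologically non-trivial cycles in $N'$ and $N''$. Excision turns $N'\sqcup N''$ into $N$. The inequalities now follow from (\ref{eq:semi}) and $\rho(N'')\geq1$.

c) Start from $(N,\eta)\sqcup(-N,-\eta)$, and apply excision along each torus and its mirror image in turn. After the first step the manifold is connected. The union of a later pair does not separate it, because $M$ is connected. After $k$ steps we reach $DM$, with a homologically non-trivial cycle for which the Floer group has dimension $\rho(N)^2$. Now use (\ref{eq:semi}). The double is irreducible because $M$ is irreducible and $\partial$-irreducible.
\end{proof}

\subsection{Bounding the first Betti number}
We have two sources of lower bounds.

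\begin{lem}\label{lem:lower}
a)\ $r(N)\leq\kappa(N)$.

b)\ If $N$ contains $\Sigma\times S^1$, where $\Sigma$ has genus $g\geq1$ and one boundary component, then $\rho(N)\geq2^{g-1}$.
\end{lem}

\begin{proof}
a) For generic $\eta$, at most $\kappa(N)$ of the spin$^c$ summands are non-zero, since each of them contributes to $\ker U$. By Theorem \ref{theo:floer} e), an integral class on which all their Chern classes vanish has norm zero.

b) We use induction on $g$. For $g=1$ the statement is that $\rho(N)\geq1$. For $g\geq2$, choose a twice punctured torus $\Sigma'\subset{\rm int}(\Sigma)$ with connected complement. Apply Lemma \ref{lem:cut} b) to $P=\Sigma'\times S^1$, with a gluing map that respects the product structure. Then $N'$ satisfies the hypothesis with $g-1$ in place of $g$, and $N''$ is the product of $S^1$ with a closed surface of genus two. Theorem \ref{theo:floer} e), applied to the two orientations of this surface, gives $\rho(N'')\geq2$.
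\end{proof}

\begin{lem}\label{lem:tori}
If $N$ contains $k$ disjoint tori with connected complement, then $k\leq\rho(N)^3$.
\end{lem}

\begin{proof}
Put $d=\rho(N)$. We may assume that $k\geq2$. Consider all closed irreducible manifolds with $\rho\leq d$, equipped with $k$ disjoint tori with connected complement. Choose one for which the manifold $M$ obtained by cutting along the tori contains as few disjoint Klein bottles as possible. This number is finite, because disjoint Klein bottles are independent in $H_2(M;\Z/2)$. We keep the name $N$ for the chosen manifold.

The manifold $M$ is irreducible and is bounded by $2k\geq4$ incompressible tori. Let $Q_1,\dots,Q_l$ be the Seifert fibered pieces of its torus decomposition that meet $\partial M$, and let $b_j$ be the number of components of $\partial M$ in $Q_j$. Each $Q_j$ has at least two boundary components and is not $T^2\times I$. So every essential annulus in $M$ is isotopic to a vertical annulus in some $Q_j$.

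\smallskip
{\it Claim.} The base of each $Q_j$ is orientable.

{\it Proof of Claim.} Suppose not, and let $T\subset Q_j$ be a component of $\partial M$. In the base, away from the cone points, choose a M\"obius band with a hole that has the image of $T$ as one boundary component. Its preimage $P$ is bounded by $T$ and one other torus, and it contains a Klein bottle. By Lemma \ref{lem:cut} b), removing $P$ from $N$ gives an irreducible manifold $N'$ with $\rho(N')\leq d$. It contains $k$ tori that cut it into $M\setminus P$. This is connected and contains fewer disjoint Klein bottles than $M$, contrary to our choice. The claim follows.
\smallskip

By the claim we can orient the fibers of $Q_j$ consistently. The boundary of an oriented vertical annulus in $Q_j$ is then the difference of two fibers. So the boundaries of the essential annuli in $M$ span a subspace of $H_1(\partial M;\R)$ of dimension at most $\sum_j(b_j-1)$. An integral class of norm zero is represented by tori and essential annuli. On the other hand, the image of $H_2(M,\partial M;\R)$ in $H_1(\partial M;\R)$ has dimension $2k$. Therefore
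$$r(M)\geq s:=2k-\sum_j(b_j-1).$$
Here $s$ is equal to $l$ plus the number of components of $\partial M$ that lie in no $Q_j$.

The restriction map $H_2(DM;\R)\to H_2(M,\partial M;\R)$ is onto, as one sees by doubling surfaces. It takes classes of norm zero to classes of norm zero, since an incompressible torus in $DM$ can be isotoped to meet $M$ in annuli and tori. So $r(DM)\geq r(M)$. Lemmas \ref{lem:lower} a) and \ref{lem:cut} c) now give
$$s\leq r(DM)\leq\rho(DM)\leq d^2.$$

Finally, the double of $Q_j$ along $Q_j\cap\partial M$ lies in $DM$, and it is Seifert fibered over an orientable surface of genus at least $b_j-1$. If $b_j\geq2$, Lemma \ref{lem:lower} b) gives $2^{b_j-2}\leq\rho(DM)\leq d^2$. Hence $b_j\leq2+2\log_2d$ for all $j$, and
$$2k\leq s\,(2+2\log_2d)\leq2d^2(1+\log_2d)\leq2d^3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:betti}]
We may assume that $b_1(N)>0$. Let $R=T_1\cup\dots\cup T_k$ be a maximal family of disjoint tori in $N$ with connected complement; possibly $k=0$. Let $H_0\subset H_2(N;\R)$ be the null space of the Thurston norm. Intersection with $R$ defines a map $H_0\to H_1(R;\R)$, whose target has dimension $2k$.

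Let $z$ be an integral class in the kernel. Represent it by a union $S$ of incompressible tori that meets $R$ in curves essential on both surfaces. On each $T_i$ these curves are parallel and their sum is zero. So we can remove them in adjacent, oppositely oriented pairs, by surgering $S$ along annuli in $T_i$. The result is a union of tori that is disjoint from $R$ and represents $z$. By maximality each of these tori separates $N\setminus R$, so it is homologous to a combination of the $T_i$. Thus the kernel has dimension at most $k$, and
$$b_1(N)=r(N)+\dim H_0\leq\kappa(N)+3k$$
by Lemma \ref{lem:lower} a). If $k>0$, then $k\leq\kappa(N)^3$ by Lemmas \ref{lem:tori} and \ref{lem:cut} a). The theorem follows.
\end{proof}

\section{The proof of the main result}

Let $Z$ be a rational homology sphere. A link in $Z$ is {\em trivial} if its components bound disjoint discs. It is {\em Brunnian} if it is non-trivial, has at least two components, and all its proper sublinks are trivial. We call it {\em algebraically split} if its components are null-homologous and all linking numbers vanish. In that case each component $L_i$ has a Seifert surface $F_i$ in the exterior of the link. We write $\mu_i$ and $\lambda_i$ for the meridian and the longitude of $L_i$.

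Let $E$ be the exterior of a Brunnian link. No sphere in $E$ separates two components of the link, and no component of $\partial E$ is compressible, since either would make the link trivial. Therefore $E=E_0\#Q$, where $E_0$ is irreducible and $\partial$-irreducible and $Q$ is a rational homology sphere.

\begin{lem}\label{lem:brun}
Let $L=L_1\cup\dots\cup L_m\subset Z$ be Brunnian and algebraically split, and let $q_1,\dots,q_m$ be non-zero integers.

a)\ After $1/q_i$-surgery along $L_i$ for $i=2,\dots,m$, the component $L_1$ is a non-trivial knot in a manifold $\cong Z$.

b)\ Filling $E_0$ along all the longitudes gives the connected sum of an irreducible manifold with some lens spaces.

c)\ Let $Z_0$ and $Y_0$ be the fillings of $E_0$ along the meridians and along the slopes $1/q_i$, respectively. Then
$$m\leq4\big(\kappa(Y_0)+\red(Z_0)\big)^3.$$
\end{lem}

\begin{proof}
For a) and b) we fill the boundary tori of $E_0$ one at a time. At the torus of $L_j$ we apply Lemma \ref{lem:fill} with $\alpha=\mu_j$. For $y$ we take the class of some $F_i$ with $i\neq j$, capped off if $L_i$ has already been filled along its longitude; in a) we always take $i=1$. Filling along $\mu_j$ deletes $L_j$ and leaves a trivial link, so $y$ becomes the class of a disc or a sphere. Lens space summands can be set aside as they appear, because the hypothesis on $y$ passes to the remaining summand by cutting along the decomposing spheres.

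This proves b). In a) it shows that the exterior of $L_1$ is $\partial$-irreducible after the surgeries. The ambient manifold is $\cong Z$ because $L_2\cup\dots\cup L_m$ is trivial.

For c), let $N_j$ be the filling of $E_0$ along $\lambda_i$ for $i\leq j$ and along $1/q_i$ for $i>j$, so that $N_0=Y_0$. Let $\eta=\sum_it_i\mu_i\subset E_0$, with the $t_i\in\R$ linearly independent over $\Q$. This cycle is generic in every $N_j$. The manifolds $N_{j-1}$ and $N_j$ are two fillings of the torus of $L_j$. Filling that torus along $\mu_j$ instead gives the connected sum of $Z_0$ with $j-1$ copies of $S^1\times S^2$, and $\eta$ has non-zero intersection number with each of the $j-1$ spheres. Lemmas \ref{lem:inj} and \ref{lem:sum} a) give
$$\kappa(N_1)\leq\kappa(Y_0)+\red(Z_0),\qquad\kappa(N_j)\leq\kappa(N_{j-1})\quad(j\geq2).$$
By b), $N_m$ is the connected sum of lens spaces and an irreducible manifold $N$ with $b_1(N)=m$. By Lemma \ref{lem:sum} b), $\kappa(N)\leq\kappa(N_m)$. Now apply Theorem \ref{theo:betti}.
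\end{proof}

The first two steps of the next proof reduce an adjacency to a Brunnian link. For $Z=S^3$ this reduction is due to Lidman and Moore \cite{LM}; see also \cite{MS}. In general we also need a recent theorem of Lee \cite[Theorem 1.5(a)]{Le}. It says that if the class of a knot in a rational homology sphere $Z$ is non-zero and isotropic for the linking form, then no non-trivial surgery along the knot gives a manifold $\cong Z$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose that $Y\not\cong Z$ is $n$-adjacent to $Z$, with $n\geq2|H_1(Z)|+2$. Let $L\subset Z$ be as in Remark \ref{rem:dual}. If we perform the surgery along one component of $L$, the other components form a link of the same kind in a manifold $\cong Z$. We call this {\em dropping} the component.

\smallskip
{\it Claim.} After dropping some components we obtain an algebraically split link with $m\geq n/2-|H_1(Z)|+1$ components, whose slopes have the form $1/q_i$ with $q_i\neq0$.

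{\it Proof of Claim.} Let $\sigma_i$ be the surgery curve on the boundary of a neighborhood of $L_i$. It runs $q_i\neq0$ times along $L_i$. Put $A_{ij}=\lk(\sigma_i,L_j)\in\Q$, so that $A_{ij}=q_i\lk(L_i,L_j)$ for $i\neq j$. Surgery along a sublink multiplies the order of $H_1$ by the absolute value of the corresponding principal minor of $A$. Since $n\geq4$, all principal minors of size at most three are $\pm1$.

In particular $A_{ii}=\pm1$, and $e_{ij}=A_{ij}A_{ji}/(A_{ii}A_{jj})$ is $0$ or $2$. For distinct $i,j,k$ we get
$$1-e_{ij}-e_{jk}-e_{ki}+2w=\pm1,$$
where $w=A_{ij}A_{jk}A_{ki}/(A_{ii}A_{jj}A_{kk})$ is rational and satisfies $w^2=e_{ij}e_{jk}e_{ki}$. As $8$ is not a rational square, $w=0$. So at most one of $e_{ij},e_{jk},e_{ki}$ is non-zero. In other words, each component links at most one other.

Dropping $L_k$ changes $\lk(L_i,L_j)$ by a multiple of $\lk(L_i,L_k)\lk(L_k,L_j)$, which is zero for $i\neq j$. So if we drop one member of each linked pair, at least $n/2$ components remain, and all their linking numbers vanish. If two of them represent the same class in $H_1(Z)$, then that class is isotropic. Hence at most $|H_1(Z)|-1$ of them are not isotropic. Drop these as well. This changes no linking numbers among the remaining $m\geq2$ components and their push-offs, so these components are still isotropic. Surgery along any one of them gives $Z$, so they are null-homologous by Lee's theorem. Since the surgeries preserve $|H_1|$, the slopes are $1/q_i$. This proves the claim.
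\smallskip

From now on $L$ denotes the link given by the claim. It is not trivial, because $Y\not\cong Z$. Let $L'$ be a minimal non-trivial sublink, and suppose that $L'\neq L$. Then surgery along $L'$ gives $Z$. If $L'$ is a knot, this contradicts Property (K). Otherwise $L'$ is Brunnian. By Lemma \ref{lem:brun} a), surgery along $L'$ is then a non-trivial surgery along a non-trivial null-homologous knot in $Z$, which again contradicts Property (K). So $L$ is Brunnian.

By Lemma \ref{lem:brun} c) we obtain
\begin{equation}\label{eq:final}
\frac n2-|H_1(Z)|+1\leq m\leq4\big(\kappa(Y_0)+\red(Z_0)\big)^3,
\end{equation}
where $Y=Y_0\#Q$ and $Z=Z_0\#Q$. By the uniqueness of prime decompositions, there are only finitely many possibilities for $Y_0$ and $Z_0$. Hence $n$ is bounded in terms of $Y$ and $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corol:sphere}]
For $Z=S^3$ the preceding proof applies whenever $n\geq4$, and Lee's theorem is not needed. The claim shows that $Y$ is a homology sphere. We have $Q=Z_0=S^3$, $Y_0=Y$ and $\red(S^3)=0$. So (\ref{eq:final}) reads $n\leq8\,\kappa(Y)^3$.
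\end{proof}

\section{Links and knots in the 3-sphere}

We end with two applications. The first shows that the bound on $n$ has to depend on $Y$, since Brunnian links with any number of components exist.

\begin{corol}
Let $L\subset S^3$ be a Brunnian link with $m\geq3$ components, and let $Y$ be obtained by surgery along $L$ with slopes $1/q_i$, where $q_i\neq0$. Then $Y\not\cong S^3$, $Y$ is $m$-adjacent to $S^3$, and $m\leq4\,\kappa(Y)^3$. In particular, the Brunnian links that give a fixed homology sphere by such surgeries have a bounded number of components.
\end{corol}

\begin{proof}
The link is algebraically split, because $m\geq3$. The cores of the surgeries exhibit the adjacency. Lemma \ref{lem:brun} a) and \cite{GL} give $Y\not\cong S^3$, as was first shown in \cite{MS}. The inequality is Lemma \ref{lem:brun} c).
\end{proof}

The second application returns to knots. A generalized crossing change is a twist along a disc that meets the knot in two points of opposite sign. The finiteness theorems of \cite{HL, KL2} use this in an essential way, since such a disc cuts a single arc out of a Seifert surface. For adjacency to the unknot, we can now allow discs that meet the knot in any number of points, as long as the algebraic intersection number is zero.

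\begin{corol}
Let $K\subset S^3$ be a non-trivial knot, and let $c_1\cup\dots\cup c_n$ be a trivial link in $S^3$, disjoint from $K$, with $\lk(c_i,K)=0$ for all $i$. Suppose that there are integers $q_i$ such that $1/q_i$-surgery along the members of any non-empty subset of the $c_i$ unknots $K$. Then $n\leq8\,\kappa(Y)^3$, where $Y$ is the result of $+1$-surgery along $K$.
\end{corol}

\begin{proof}
The surgeries along the $c_i$ do not change the Seifert framing of $K$. So surgery along any non-empty subset of the $c_i$ turns $Y$ into $+1$-surgery along the unknot, and $Y$ is $n$-adjacent to $S^3$. By \cite{GL} we have $Y\not\cong S^3$. For $n\geq4$ the inequality is Corollary \ref{corol:sphere}, and for $n\leq3$ it holds because $\kappa(Y)\geq1$.
\end{proof}

We make no claim that the exponent three in these bounds is optimal.

\end{document}
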